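# Scattering of surface waves on an analogue black hole beyond the shallow-water approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study surface waves on an accelerating transcritical flow using the linearized Euler equations with their full dispersion. For gradually varying flows, we prove that the scattering amplitudes of a co-current wave have a complete expansion in $\varepsilon^2$, where $\varepsilon$ is the ratio of depth to obstacle length. The expansion is uniform down to zero frequency. The effective metric gives its leading term, and we determine the first correction. To all orders, the reflected wave depends only on the flow outside the horizon, and it fixes the greybody factor of a Planckian Hawking spectrum.

---

Analogue Gravity rests on the observation that waves in a moving medium can obey the same equation as a field in curved spacetime [1]. Long surface waves in a flume are one example [2]. Where the current overtakes them, their effective metric has a black-hole horizon, at which an analogue of the Hawking effect [3] is expected.

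Euvé *et al.* [4] realized such a horizon and probed it with a co-current wave. They measured a reflected wave $R$, a transmitted wave $T$ and a negative-energy wave $N$, and found amplitudes compatible with the effective metric. Their theory is a shallow-water approximation with no error estimate. To improve the agreement, most visibly for $R$, they refined the background profile and the conversion between normalized and measured amplitudes. The accuracy of this description is not obvious. The shallow-water equation is singular at the horizon, where dispersion cannot be treated as a regular perturbation, and the true problem has two further incoming waves.

Other treatments of co-current scattering, including the recent extension to sheared flows, are also non-dispersive [5,6]. The dispersive Hawking process has been analyzed in model equations, by connection formulae [7], phase integrals and tunneling methods [8], and exact or low-frequency solutions [9]. The exact linear equation for water waves on a steady potential flow is known [10,11], and the stability of transcritical flows has been studied numerically [12]. To our knowledge, no controlled solution of the scattering problem for that equation has been given. We give one here. The improvement on Ref. [4] is theoretical, and we report no measurements or simulations.

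## Setup

Consider a steady, two-dimensional, irrotational flow of an ideal fluid, uniform far upstream and downstream, with flow rate $q$ per unit width. We measure speeds in units of $c_0=(gq)^{1/3}$ and lengths in units of $h_0=c_0^2/g$. The complex potential $\Phi+i\Psi$ maps the fluid onto the strip $-1<\Psi<0$. We set $x=\varepsilon\Phi$ and $y=\varepsilon\Psi$, and write the frequency as $\varepsilon\omega$.

Let $v(x)$ be the speed at the free surface. We assume that the flow accelerates through $v(0)=1$ and settles exponentially:

$$
v\ge C^{-1},\qquad v'\ge C^{-1}e^{-\mu|x|},\qquad |v^{(n)}|\le C_ne^{-\mu|x|}\quad(n\ge1).\tag{1}
$$

The total change in $v$ need not be small, and $v$ may depend on $\varepsilon$ if these bounds are uniform. Exact Euler flows of this kind are constructed in the Supplemental Material (SM). The long-wave speed is $c=v^{-1/2}$, with limits $c_-$ upstream and $c_+$ downstream.

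Without any long-wave approximation, the perturbation $\phi$ of the potential on the surface obeys [10]

$$
\mathcal L\phi\equiv(\mathcal Df\mathcal D+K)\phi=0,\qquad \mathcal D=\partial_x-i\omega a,\qquad K=\frac{D\tanh\varepsilon D}{\varepsilon}.\tag{2}
$$

Here $D=-i\partial_x$ and $a=v^{-2}$. The squared local Froude number $f$ involves the slope angle $\theta$ of the surface:

$$
\frac1f=\frac{\cos\theta}{v^3}+\varepsilon\theta',\qquad \sin\theta=-\varepsilon v^2v'.\tag{3}
$$

Expanding in $\varepsilon$ gives $\mathcal L=\sum_n\varepsilon^{2n}\mathcal L_n$, with

$$
\mathcal L_0=\mathcal Dv^3\mathcal D-\partial_x^2,\qquad \mathcal L_1=\mathcal Df_1\mathcal D-\tfrac13\partial_x^4,\qquad f_1=v^7\left(\tfrac52v'^2+vv''\right).\tag{4}
$$

Written in terms of arc length, $\mathcal L_0\phi=0$ is the effective-metric equation of Ref. [4] with the Bernoulli profile adopted there. Its horizon is at $x=0$ and has surface gravity $\kappa=\frac32v'(0)$.

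Equation (2) has six asymptotic plane waves $A_se^{ik_sx}$. The outgoing ones are $R$, $T$ and $N$. The incoming ones all lie upstream: the co-current wave $I$, and two short waves $P$ and $Q$ of positive and negative energy. Let $\Omega=\omega-v^2k$ be the co-moving frequency, $v_g$ the group velocity, and $j=\Omega v_g$. The normalized amplitudes are $|j_s|^{1/2}A_s$. The surface elevation is proportional to $\Omega_sA_s$, so the dispersive conversion factors of Ref. [4] are exact. We also use $R,T,N$ for the normalized amplitudes produced by a unit wave $I$.

## Main results

Fix any $\omega_1>0$ and let $0<\omega\le\omega_1$. The following statements, proved in the SM, hold for sufficiently small $\varepsilon$. The threshold and the error constants depend only on the frequency range, the constants in (1) and the order of the expansion.

*Scattering matrix.* Every choice of incoming amplitudes determines exactly one solution of (2) that approaches a sum of plane waves exponentially. The matrix $S$ taking $(I,P,Q)$ to $(R,T,N)$ preserves the form $\mathrm{diag}(1,1,-1)$. In particular, $|R|^2+|T|^2-|N|^2=1$ holds exactly.

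*Scattering coefficients.* For every $\ell$,

$$
R=\sum_{n<\ell}\varepsilon^{2n}R_n(\omega)+O(\varepsilon^{2\ell})\quad\text{uniformly for }0<\omega\le\omega_1,\tag{5}
$$

and likewise for $T$ and $N$. The coefficients are smooth up to $\omega=0$. They are read off from the unique solutions of

$$
\mathcal L_0\phi_n=-\sum_{m=1}^n\mathcal L_m\phi_{n-m},\qquad \phi_n(0)=\delta_{n0},\tag{6}
$$

that are smooth across the horizon. The leading terms are the predictions of the effective metric. The first correction, at any frequency, requires only one more integration of the same ordinary differential equation, with source $\frac13\phi_0''''-\mathcal Df_1\mathcal D\phi_0$.

Every coefficient of $R$ depends only on $v$ in $x\le0$, and every coefficient of $N/T$ only on $v$ in $x\ge0$. The separation into two scattering events, one on each side of the horizon [4], therefore survives dispersion to all orders.

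*Low frequencies.* Up to errors $O(\omega+\varepsilon^4)$,

$$
R=\frac{c_--c_*}{c_-+c_*},\qquad \frac NT=\frac{c_+-c_*}{c_++c_*},\qquad T=\sqrt{\frac{c_-}{c_+}}\,\frac{c_++c_*}{c_-+c_*},\tag{7}
$$

where

$$
c_*=1+\varepsilon^2\left(\tfrac{49}{27}v'(0)^2+\tfrac59v''(0)\right).\tag{8}
$$

The hydrodynamical formulae [4,13] have $c_*=1$, the wave speed at the horizon. Equation (8) shows that their error is in general exactly of order $\varepsilon^2$.

For a smooth, locally symmetric crest of radius $\rho$, Eq. (8) becomes $c_*/c_0=1+\frac{44}{81}h_0/\rho$. With the values fitted in Ref. [4] ($q=143.6\ \mathrm{cm^2/s}$, upstream depth $56.7$ mm), such a crest lowers $|R|^2$ by a fraction of about $3.0\,h_0/\rho$. This is already $8\%$ for $\rho=1$ m.

*Hawking process.* Let $\beta$ be the amplitude for converting $Q$ into the outgoing wave $R$, and let $\omega$ lie in a compact subset of $(0,\infty)$. For every $\ell$,

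$$
|\beta|^2=\frac{1-|R|^2}{e^{2\pi\sigma}-1}+O(\varepsilon^\ell).\tag{9}
$$

Here $\sigma$ is a sufficiently long truncation of a real series in $\varepsilon^2$, determined by $\omega$ and the derivatives of $v$ at the horizon. It begins

$$
\sigma=\frac{\omega}{\kappa_f}-\frac{\varepsilon^2}{6}\operatorname{Res}\left\{\omega\left[\left(\frac{1+v}{v^3-1}\right)'\right]^2+\frac{\omega^3}{v^{3/2}(v^{3/2}-1)^4}\right\}+O(\varepsilon^4).\tag{10}
$$

The symbol Res denotes the coefficient of $1/x$ in the expansion at $x=0$. The quantity $\kappa_f=\kappa+O(\varepsilon^2)$ is $v^2f'/2$ evaluated where $f=1$, the surface gravity defined in Ref. [10]. The $\omega^3$ term is the one that a phase integral [8] would give.

In summary, the effective metric is the first term of a controlled expansion of the Euler scattering problem. The reflection coefficient measured with a co-current wave also gives the greybody factor in (9), so a future experiment with short incident waves could isolate $\sigma$.

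These results neglect viscosity, vorticity, capillarity and side walls. We have not evaluated the error constants, and we do not claim that the corrections explain the residual discrepancies in Ref. [4].

# Supplemental material

## A. Theoretical background

This section derives Eq. (2) and an estimate, uniform in $\varepsilon$, that turns approximate solutions into error bounds for $S$.

### 1. Wave equation

Let $\eta$ be the normal displacement of the surface, $s$ the arc length and $n$ the upward normal. The linearized surface conditions are [10,11]

$$
\eta_t+(v\eta)_s=\phi_n,\qquad \phi_t+v\phi_s+(\cos\theta+v^2\theta_s)\eta=0.
$$

In our coordinates $\partial_s=\varepsilon v\partial_x$ and $\partial_n=\varepsilon v\partial_y$. The potential is harmonic in $-\varepsilon<y<0$ with $\phi_y=0$ on the bottom, so $\phi_y=\varepsilon K\phi$ on the surface. With $v\eta=\varepsilon\zeta$ and time dependence $e^{-i\varepsilon\omega t}$, we obtain

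$$
\zeta=-f\mathcal D\phi,\qquad \mathcal D\zeta=K\phi.\tag{11}
$$

This is (2). Bernoulli's law gives $\sin\theta=-vv_s$, which completes (3).

Flows satisfying (1) can be built by prescribing the surface [10]. Let $v$ satisfy (1), and be holomorphic with bounded derivative in a fixed strip about the real axis. An example is $v=1+d\tanh x$ with $0<d<1$. Define the position $z$ as a function of $W=\Phi+i\Psi$ by

$$
\frac{dz}{dW}=\frac{\sqrt{1-\varepsilon^2v^4v'^2}-i\varepsilon v^2v'}{v}\bigg|_{x=\varepsilon W}.
$$

For small $\varepsilon$ this has positive real part on $-1\le\Psi\le0$, so $z$ is injective. On $\Psi=0$ the speed is $v$ and $\frac12v^2+\operatorname{Im}z$ is constant. We thus have an exact free-surface flow over the image of $\Psi=-1$.

We write $K=-\partial_x^2M(\varepsilon D)$, with $M(\xi)=\tanh\xi/\xi$. The operator $M$ acts by

$$
M\phi(x)=\int m(t)\,\phi(x-\varepsilon t)\,dt,\qquad m(t)=\frac1\pi\ln\coth\frac{\pi|t|}4.\tag{12}
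$$

The kernel is even and integrable, and decays like $e^{-\pi|t|/2}$. Taylor's formula therefore justifies expanding $K$ in $\varepsilon^2$, with remainders that preserve bounds of the form $(1+|x|)^pe^{-\mu|x|}$.

At infinity the wave vectors are the zeros of

$$
\Delta(k)=\frac{k\tanh\varepsilon k}{\varepsilon}-v^3(k-\omega a)^2,
$$

and $j=\Delta'(k)/2$. The function $\sqrt{k\tanh(\varepsilon k)/\varepsilon}$ is increasing, concave and sublinear for $k>0$, with unit initial slope. It follows that for small $\varepsilon\omega$ the real zeros are simple and are as follows.

- At each end there are two long waves $k=\omega p$. The slowness $p$ is smooth in $(\varepsilon\omega)^2$ and equals $c/(v^{3/2}\pm1)$ at $\varepsilon\omega=0$. The upper sign gives $I$ and $T$, and the lower sign gives $R$ and $N$. For these waves $|\Omega|$ and $|j|$ are of order $\omega$.
- Upstream there are also two short waves, $k_P=-\xi_0/\varepsilon+O(1)$ and $k_Q=\xi_0/\varepsilon+O(1)$, where $M(\xi_0)=v(-\infty)^3$. For these $|\Omega|$ and $|j|$ are of order $1/\varepsilon$.

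Only $R$ has $v_g<0$, and only $N$ and $Q$ have $\Omega<0$.

### 2. Conservation laws

Let $\chi_s$ be a smooth cutoff, equal to 1 at the end where wave $s$ lives and 0 at the other. We call $\phi$ *admissible* if $\phi-\sum_s\chi_sA_se^{ik_sx}$, multiplied by $\cosh\delta x$, lies in $H^2$ for some $\delta>0$.

Suppose that $\phi$ is admissible and $\mathcal L\phi=r$. With $\zeta=-f\mathcal D\phi$, this reads $\mathcal D\zeta=K\phi-r$. Extend $\phi$ harmonically into the strip, and put

$$
U=v^2,\qquad \tau_1=\tfrac12(|\phi_x|^2-|\phi_y|^2),\qquad \tau_2=\operatorname{Re}(\bar\phi_x\phi_y).
$$

The fluxes of norm and of co-moving wave energy are

$$
J=\operatorname{Im}(\bar\phi\zeta)+\frac1\varepsilon\int_{-\varepsilon}^0\operatorname{Im}(\bar\phi\phi_x)\,dy,
$$

$$
E=\frac{U|\zeta|^2}{2f}+\frac1\varepsilon\int_{-\varepsilon}^0\left[\omega\operatorname{Im}(\bar\phi\phi_x)-U\tau_1-yU'\tau_2\right]dy.
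$$

The exchange of wave energy with a straining current is classical [14], and related multipliers are used on still water in Ref. [15].

Laplace's equation gives

$$
\partial_x\operatorname{Im}(\bar\phi\phi_x)=-\partial_y\operatorname{Im}(\bar\phi\phi_y),\qquad \partial_x(U\tau_1+yU'\tau_2)=\partial_y(yU'\tau_1-U\tau_2)+yU''\tau_2.
$$

On the surface,

$$
\frac Uf\operatorname{Re}(\bar\zeta K\phi)=-U\operatorname{Re}(\bar\phi'K\phi)+\omega\operatorname{Im}(\bar\phi K\phi).
$$

Hence $J'=-\operatorname{Im}(\bar\phi r)$, and all terms containing $K$ cancel in $E'$:

$$
E'=\frac12\Big(\frac Uf\Big)'|\zeta|^2-\frac{U'}2|\phi_x(x,-\varepsilon)|^2-\frac Uf\operatorname{Re}(\bar\zeta r)-\frac1\varepsilon\int_{-\varepsilon}^0yU''\tau_2\,dy.\tag{13}
$$

For a plane wave on a uniform flow, substitution gives $J=j|A|^2$ and $E=\Omega j|A|^2$. Cross terms between different waves vanish, because they would oscillate in $x$ while both fluxes are constant.

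Define $\|h\|_\pm^2=\int e^{\pm\mu|x|}|h|^2dx$. We claim that, uniformly for small $\varepsilon$ and $0<\omega\le\omega_1$,

$$
\sum_{\rm out}|\Omega_sj_s||A_s|^2+C^{-1}\|\zeta\|_-^2\le\sum_{\rm in}|\Omega_sj_s||A_s|^2+C\|r\|_+^2.\tag{14}
$$

From here on, $C$ denotes various uniform constants.

We first control $\phi'$ by $\zeta$. Write $\phi=\phi(0)e+\tilde\phi$, where $e=\exp(i\omega\int_0^xa)$. Then $\bar e\tilde\phi$ vanishes at $0$ and has derivative $-\bar e\zeta/f$. Hardy's inequality, $\|h\|_-\le(2/\mu)\|h'\|_-$ for $h(0)=0$, gives

$$
\|\tilde\phi\|_-+\|\tilde\phi'\|_-\le C\|\zeta\|_-.
$$

Next, integrate $K\phi=\mathcal D\zeta+r$ against $\vartheta\bar e$, where $\vartheta\ge0$ is a fixed bump function, and move the operators onto the test function. This yields

$$
|\phi(0)|\,\Big|\int\vartheta\,\bar eKe\,dx\Big|\le C(\|\zeta\|_-+\|r\|_+).
$$

We have $\bar eKe=\omega^2a^2-i\omega a'+O(\varepsilon^2\omega)$ and $a'<0$, so the integral has modulus at least $\omega/C$. Therefore

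$$
\|\phi'\|_-\le C(\|\zeta\|_-+\|r\|_+).\tag{15}
$$

Now integrate (13) over $x$. Since $\Omega j=\Omega^2v_g$, the left side is the outgoing sum in (14) minus the incoming one. By (1) and (3), $-(U/f)'\ge C^{-1}e^{-\mu|x|}$. The second term on the right of (13) is nonpositive, and the integral of the third is at most $C\|\zeta\|_-\|r\|_+$.

For the last term, note that $\phi_x$ and $\phi_y$ at height $y$ are obtained from the surface value of $\phi'$ by the multipliers

$$
\frac{\cosh k(y+\varepsilon)}{\cosh k\varepsilon},\qquad -i\,\frac{\sinh k(y+\varepsilon)}{\cosh k\varepsilon}.
$$

These are analytic and uniformly bounded for $|\operatorname{Im}k|\le\mu/2$. By Plancherel's theorem they are bounded for $\|\cdot\|_+$, and by duality for $\|\cdot\|_-$. The last term thus contributes at most $C\varepsilon\|\phi'\|_-^2$, which (15) allows us to absorb. This proves (14).

### 3. Existence of the scattering matrix

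An admissible solution with $r=0$ and no incoming wave has $\zeta=0$ by (14), and $\phi'=0$ by (15). Then $\mathcal D\phi=0$ forces $\phi=0$. This proves uniqueness.

For existence we use exponential weights, as in Ref. [16]. Fix $\varepsilon$ and $\omega$. Choose $\delta<\mu/2$ so small that $\Delta$ has no zeros with $0<|\operatorname{Im}k|\le\delta$ at either end. Let $H^2_\delta$ and $L^2_\delta$ carry the weight $\cosh\delta x$.

The operator $\mathcal L$ is formally self-adjoint and elliptic of order two, since $K$ has order one. Combining the local elliptic estimate with Fourier inversion of the limiting operators gives, for some finite $L$,

$$
\|\phi\|_{H^2_\delta}\le C_{\varepsilon,\omega}\left(\|\mathcal L\phi\|_{L^2_\delta}+\|\phi\|_{L^2(-L,L)}\right).
$$

Hence $\mathcal L:H^2_\delta\to L^2_\delta$ has closed range. Its annihilator consists of the solutions of $\mathcal L\phi=0$ in $H^2_{-\delta}$.

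Cut off such a solution at either end. The limiting operator maps it into $L^2_\delta$, because $\mu>2\delta$. Shifting the Fourier contour across the real zeros of $\Delta$ then shows that the solution is admissible. By uniqueness it is determined by its three incoming amplitudes, so the range has codimension at most three.

The images under $\mathcal L$ of the three cut-off outgoing waves are independent modulo this range, again by uniqueness. They therefore span a complement. Thus every $r\in L^2_\delta$ is the image of exactly one purely outgoing admissible function.

Applying this to the image of a cut-off incoming wave defines $S$, and constancy of $J$ shows that $S$ preserves $\mathrm{diag}(1,1,-1)$. For $\omega$ bounded away from zero, (14) also gives $\|S\|\le C\varepsilon^{-1/2}$.

Finally, suppose that $\phi$ is admissible and $\|\mathcal L\phi\|_+$ is finite. Apply (14) to its difference from the exact solution with the same incoming waves. The outgoing amplitudes differ by

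$$
|\delta A_s|\le C\omega^{-1}\|\mathcal L\phi\|_+.\tag{16}
$$

## B. Calculation of the scattering coefficients

It remains to construct approximate solutions to which (16) can be applied.

### 1. Scattering of co-current waves

To include $\omega=0$, set $\phi'=i\omega u$. Then

$$
(i\omega)^{-1}\mathcal L_0\phi=[(v^3-1)u]'-2i\omega vu-(v'-i\omega/v)\phi.\tag{17}
$$

Each $(i\omega)^{-1}\mathcal L_m\phi$ is likewise regular at $\omega=0$ when expressed through $(\phi,u)$.

Near the horizon, (6) takes the form

$$
xu'+\lambda u=F,\qquad \lambda=1-i\omega/\kappa,
$$

where $F$ consists of a known source and smooth multiples of $xu$ and $\phi=\phi(0)+i\omega\int_0^xu$. Since $\operatorname{Re}\lambda>0$, a bounded solution must satisfy

$$
u(x)=\int_0^1t^{\lambda-1}F(tx)\,dt.\tag{18}
$$

This is a contraction on a small interval. It has a unique solution for given $\phi(0)$, and differentiating it shows that the solution is smooth in $x$ and in $\omega\in[0,\omega_1]$.

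There are no other singular points, so the solution extends to the whole line. It is obtained by integrating outward from $x=0$. Its restriction to either half-line therefore depends only on $v$ on that half-line.

At each end, the system for $(\phi,u)$ converges exponentially to a constant system. Its matrix is $i\omega$ times a matrix with the distinct real eigenvalues $c/(v^{3/2}\pm1)$, so its propagator is uniformly bounded. We claim that there are formal series $A_s=\sum_n\varepsilon^{2n}A_{s,n}$ such that

$$
\sum_n\varepsilon^{2n}\phi_n=\sum_{s=I,R,T,N}\chi_sA_se^{ik_sx}+\sum_n\varepsilon^{2n}\psi_n,\tag{19}
$$

where $k_s=\omega p_s$ is the exact wave vector expanded in $\varepsilon^2$. Each $\psi_n$ is bounded by a polynomial times $e^{-\mu|x|}$, as are its derivatives in $x$ and $\omega$. The same decomposition holds for $u$, with $p_sA_s$ in place of $A_s$.

The claim follows by induction. The plane waves solve the limiting recursion identically. After subtracting the terms already determined, $(\phi_n,u_n)$ solves the limiting system up to exponentially decaying terms. Variation of constants writes it as two plane waves plus a decaying remainder, and this defines $A_{s,n}$.

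The leading-order flux is $J=\omega\operatorname{Re}\{\bar\phi_0[(1-v^3)u_0+v\phi_0]\}$, which equals $\omega$ at $x=0$. Thus

$$
c_-(|A_{I,0}|^2-|A_{R,0}|^2)=c_+(|A_{T,0}|^2-|A_{N,0}|^2)=1.
$$

In particular, $A_{I,0}$ and $A_{T,0}$ are bounded away from zero.

Now truncate the series for $A_s$ and $\psi_n$ on the right of (19) before order $\varepsilon^{2\ell}$, keeping the exact $k_s$. Call the result $\phi^{[\ell]}$. It is admissible and contains no short waves.

Each plane wave solves the limiting equation exactly. By (1) and (12), $\mathcal L\phi^{[\ell]}$ and its derivatives in $\varepsilon$ and $\omega$ are therefore bounded by polynomials times $e^{-\mu|x|}$. Its Taylor coefficients below order $\varepsilon^{2\ell}$ vanish by (6), with $v$ held fixed in the expansion. It also vanishes at $\omega=0$, where $\phi^{[\ell]}\equiv1$. Hence

$$
\|\mathcal L\phi^{[\ell]}\|_+\le C\omega\varepsilon^{2\ell}.
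$$

The factor $\omega$ cancels in (16). Dividing by the incident amplitude and multiplying by $|j_s/j_I|^{1/2}$ proves (5), uniformly in $\omega$. The series for $R$ uses only $A_R/A_I$, and that for $N/T$ only $A_N/A_T$. This proves the statement on the two sides of the horizon.

### 2. Zero-frequency limit

Define $w=f(a\phi-u)+Mu$. Equations (11) give $w'=i\omega af(a\phi-u)$. At $\omega=0$ we therefore have $\phi=1$ and a constant $w=c_*$, order by order in $\varepsilon^2$.

For the asymptotic waves at $\omega=0$, $w=\pm c\phi$, with the upper sign for co-current waves. Thus

$$
A_I+A_R=A_T+A_N=1,\qquad c_-(A_I-A_R)=c_+(A_T-A_N)=c_*.
$$

Since $|j|/\omega\to c$, this gives (7).

The constant is fixed by smoothness of the solution of $(M-f)u=c_*-fa$. At leading order, $c_*=1$ and $u_0=1/(1+v+v^2)$. At order $\varepsilon^2$, evaluation at $x=0$ gives the correction $\frac13u_0''+\frac23f_1$. There

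$$
u_0''=\tfrac49v'^2-\tfrac13v'',\qquad f_1=\tfrac52v'^2+v'',
$$

and (8) follows.

For the analytic flows of Sec. A.1, the bottom height is $\mathrm{const}-\frac12v^2-1/v$ at leading order. A crest of radius $\rho$ with vanishing third derivative then has $\varepsilon^2v'^2=1/(3\rho)$ and $v''=-v'^2/3$. This gives $c_*=1+44/(81\rho)$.

There is an independent check. The quantities $i\omega w$ and $i\omega\phi$ are the perturbations of the flow rate and of the head $H$, so $c_*$ should equal $dq/dH$. The classical discharge law of a round-crested weir [17] is

$$
q=\left(\tfrac23H\right)^{3/2}\left(1+\tfrac{22}{81}H/\rho\right).
$$

At $q=1$ it gives $dq/dH=1+44/(81\rho)$ to first order, in agreement with (8).

### 3. Modes at the horizon

Let $\omega$ now lie in a compact subset of $(0,\infty)$. We leave $f$ unexpanded and move the origin, by $O(\varepsilon^2)$, to the point where $f=1$. The sign $\simeq$ means equality up to any prescribed power of $\varepsilon$, once all series are truncated late enough.

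The construction combines the momentum-space modes of Ref. [7] with the idea of amplitudes on two intersecting characteristic curves [18]. Since $f'>0$, the equation $f(X(\xi))=M(\xi)$ defines a smooth even function $X\le0$ for $|\xi|<\xi_0$. Set

$$
Z_\pm[G](x)=\int\chi(\xi)\,G(x,\xi)\,(\xi\pm i0)^{-1-i\sigma}\exp\frac i\varepsilon\Big(x\xi-\int_0^\xi X\Big)\,d\xi.\tag{20}
$$

Here $G$ is smooth, and $\chi$ is a cutoff in $(-\xi_0,\xi_0)$ equal to 1 near zero. We work at $|x|$ so small that the phase is not stationary where $\chi'\ne0$. By (12), values of $Z_\pm$ outside a slightly larger interval have an exponentially small effect.

Expanding $K$ gives $\mathcal LZ_\pm[G]\simeq Z_\pm[\sum_n\varepsilon^{n-2}p_nG]$. The differential operator $p_n$ has parity $(-1)^n$ in $\xi$, and

$$
\begin{aligned}
p_0&=-\xi^2(x-X)B,\qquad B=\frac{f(x)-f(X)}{x-X},\\
p_1&=i\xi\left[(2f-2M-\xi M')\partial_x+f'-2i\omega af\right],\\
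p_2|_{\xi=0}&=\mathcal L_f\equiv\mathcal Df\mathcal D-\partial_x^2.
\end{aligned}
$$

Integration by parts gives

$$
Z_\pm[\xi(x-X)h]\simeq i\varepsilon Z_\pm[(\xi\partial_\xi-i\sigma)h].\tag{21}
$$

Every smooth amplitude can be written uniquely as $h_1(x)+\xi h_2(\xi)+\xi(x-X)h_3(x,\xi)$. Repeated use of (21) therefore reduces the residual amplitude to $\varepsilon^{-1}\xi\,r_1(\xi)+r_2(x)$, where $r_1$ and $r_2$ are power series in $\varepsilon$.

To find their leading terms, put $\Gamma(\xi)=G(X(\xi),\xi)$. On $x=X$ we have $B=f'$, $\partial_\xi B=f''X'/2$ and $M'=f'X'$. This gives

$$
r_1=-if'\left[\xi\Gamma'+(b-i\sigma)\Gamma\right]+O(\varepsilon),\qquad b=\frac{\xi X'f''/2+2i\omega af}{f'}\bigg|_{x=X}.\tag{22}
$$

A solution with $\Gamma(0)=1$ requires $\sigma=\sigma_0\equiv\omega/\kappa_f$ at leading order. For this value,

$$
r_2=|x|^{-i\sigma_0}\mathcal L_f\big(|x|^{i\sigma_0}G(x,0)\big)+O(\varepsilon).\tag{23}
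$$

The operator in (23) has smooth coefficients. At $x=0$ its principal terms are $f'(0)[x\partial_x^2+(1+i\sigma_0)\partial_x]$.

We can now solve $r_1=r_2=0$ with $G=\sum_n\varepsilon^nG_n$, $\sigma=\sum_n\varepsilon^n\sigma_n$ and $G_n(0,0)=\delta_{n0}$. At order $n$ there are three steps.

1. The equation $r_1=0$ at $\xi=0$ fixes $\sigma_n$. After division by $\xi$, it becomes a regular differential equation for $\Gamma_n$.
2. The equation $r_2=0$ determines $G_n(x,0)$, by (18) applied to its derivative with $\lambda=1+i\sigma_0$.
3. The amplitude $G_n(x,\xi)=G_n(x,0)+\Gamma_n(\xi)-G_n(X(\xi),0)$ has both of the required restrictions.

Thus $\mathcal LZ_\pm[G]\simeq0$ near the horizon, with the same $G$ and $\sigma$ for both signs. Each $\sigma_n$ depends only on Taylor coefficients at the horizon. The procedure is invariant under $(\varepsilon,\xi)\to(-\varepsilon,-\xi)$, so the odd $\sigma_n$ vanish.

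Next we expand (20) on small intervals on either side of the horizon, excluding $x=0$. There are two kinds of contribution.

- The singularity at $\xi=0$ gives a long wave. The integral $\int(t\pm i0)^{n-1-i\sigma}e^{ixt}dt$ is a multiple of $|x|^{i\sigma-n}$ for $\mp x>0$, and vanishes for the opposite sign. Hence $Z_+$ has a long wave only outside the horizon, and $Z_-$ only inside. This wave is $|x|^{i\sigma}$ times a series in $\varepsilon^2$, whose coefficients are smooth functions divided by powers of $x$.
- For $x<0$, the two stationary points $X(\xi)=x$ give short waves of size $\varepsilon^{1/2}$. The wave with $\xi>0$ is the same in $Z_+$ and $Z_-$. The wave with $\xi<0$ differs only through the factor $(\xi\pm i0)^{-1-i\sigma}=-e^{\pm\pi\sigma}|\xi|^{-1-i\sigma}$.

These contributions have distinct phases, so each is separately a formal solution of (2). We continue the long waves to infinity as in (19).

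The short waves have the form $e^{i\Theta/\varepsilon}\sum_n\varepsilon^nh_n$, with $M(\Theta')=f$. Their expansion under $M$ is justified by (12), in the form

$$
e^{-i\Theta/\varepsilon}M(e^{i\Theta/\varepsilon}h)=\int m(t)\exp\Big(-it\int_0^1\Theta'(x-\varepsilon t\nu)\,d\nu\Big)h(x-\varepsilon t)\,dt.
$$

The resulting transport equations for the $h_n$ are of first order. Their leading coefficient is proportional to $\Theta'^2M'(\Theta')$, which stays away from zero as we continue to $x=-\infty$.

In that limit $\Theta'\to\pm\xi_0$ exponentially. Factor $\exp[i(k_s\mp\xi_0/\varepsilon)x]$ out of the amplitude, with $k_s$ the exact wave vector. A constant amplitude then solves the limiting equation exactly. Consequently the transport equations have exponentially decaying sources, the amplitudes converge exponentially, and the Taylor remainders are $O(e^{-\mu|x|})$.

The continued waves agree with (20) to all orders on the overlaps. Joining them with smooth cutoffs gives admissible functions $\phi_\pm$ with $\|\mathcal L\phi_\pm\|_+\simeq0$. By (16), their normalized amplitudes satisfy

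$$
S\begin{pmatrix}\mathcal A_I\\-e^{\pi\sigma}\mathcal A_P\\\mathcal A_Q\end{pmatrix}\simeq\begin{pmatrix}\mathcal A_R\\0\\0\end{pmatrix},\qquad
S\begin{pmatrix}0\\-e^{-\pi\sigma}\mathcal A_P\\\mathcal A_Q\end{pmatrix}\simeq\begin{pmatrix}0\\\mathcal A_T\\\mathcal A_N\end{pmatrix}.\tag{24}
$$

Both $|\mathcal A_P|$ and $|\mathcal A_Q|$ are bounded above and below, because $\Gamma_0$ never vanishes and the factor $\varepsilon^{1/2}$ is compensated by $|j|^{1/2}$.

The two outgoing vectors in (24) are orthogonal for the conserved form. The incoming vectors must be too:

$$
e^{2\pi i\operatorname{Im}\sigma}|\mathcal A_P|^2\simeq|\mathcal A_Q|^2.
$$

Since $\operatorname{Im}\sigma=O(\varepsilon^2)$, this forces $\operatorname{Im}\sigma\simeq0$ and $|\mathcal A_P|\simeq|\mathcal A_Q|$. We may therefore replace $\sigma$ by its real part.

Write the first row of $S$ as $(R,\alpha,\beta)$. The second relation in (24), together with $\|S\|\le C\varepsilon^{-1/2}$, gives $|\beta|^2\simeq e^{-2\pi\sigma}|\alpha|^2$. The rows of $S$ also obey the unitarity relation, so $|R|^2+|\alpha|^2-|\beta|^2=1$. These two equations prove (9).

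### 4. First correction to the Planck exponent

Let $\psi=|x|^{i\sigma_0}G_0(x,0)$, so that $\mathcal L_f\psi=0$. The order-$\varepsilon^2$ part of the long wave obeys

$$
\mathcal L_f\left(i\sigma_2\psi\ln|x|+|x|^{i\sigma_0}h\right)=\tfrac13\psi'''',
$$

where $h$ is smooth apart from a pole. For any $\phi$ we have $\bar\psi\mathcal L_f\phi=\mathcal W[\phi]'$, with

$$
\mathcal W[\phi]=(f-1)(\bar\psi\phi'-\bar\psi'\phi)-2i\omega af\bar\psi\phi.
$$

To the required accuracy we may put $f=v^3$, and then $\mathcal W[\psi]=2i\omega$. Multiply the equation by $\bar\psi$ and compare coefficients of $1/x$. A derivative contributes only through the logarithm. With $\psi'=i\omega u$, we find

$$
\sigma_2=-\frac{1}{6\omega}\operatorname{Res}|\psi''|^2=-\frac\omega6\operatorname{Res}|u'|^2.\tag{25}
$$

We first show that the last residue is an even polynomial in $\omega$. Expand

$$
\psi=|x|^{i\sigma_0}\sum_n\psi_nx^n,\qquad u=|x|^{i\sigma_0}\sum_nu_nx^{n-1},
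$$

where $\psi_0=1$, $u_0=1/\kappa$ and $(n+i\sigma_0)\psi_n=i\omega u_n$. Equation (17) expresses $nu_n$ through earlier coefficients, polynomially in $\omega$. Hence $u_1$, $(1+i\sigma_0)u_2$ and $(1+i\sigma_0)(2+i\sigma_0)u_3$ are polynomials. So is

$$
\operatorname{Res}|u'|^2=-2\operatorname{Re}\left[(1+i\sigma_0)(2+i\sigma_0)u_3\bar u_0+i\sigma_0(1+i\sigma_0)u_2\bar u_1\right].
$$

It is even because $\omega\to-\omega$ acts by complex conjugation.

At $\omega=0$, Eq. (17) gives $u=(1+v)/(v^3-1)$, which fixes the constant term. For large $\omega$, the ratio $Y=u/\psi$ satisfies

$$
(v^3-1)Y^2-2vY+\frac1v=\frac{v'-[(v^3-1)Y]'}{i\omega}.
$$

Solving for its Laurent coefficients in turn shows that they converge to those of the singular root $v^{-1/2}/(v^{3/2}-1)$. The identity $\mathcal W[\psi]=2i\omega$ reads $|\psi|^2\operatorname{Re}[(v^3-1)Y-v]=1$, so $|\psi|^2\to v^{1/2}$. Coefficient by coefficient,

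$$
\frac{|u'|^2}{\omega^2}=\frac{|Y'+i\omega Y^2|^2|\psi|^2}{\omega^2}\longrightarrow\frac1{v^{3/2}(v^{3/2}-1)^4}.
$$

The polynomial therefore has degree at most two, and both of its coefficients are known. Inserting them in (25) gives (10).
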